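\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Threshold phenomena for the neighborliness\\ of random cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}\,}
\newcommand{\sH}{{\sf H}}
\newcommand{\sD}{{\sf D}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ independent random vectors with a common even distribution generate a Cover--Efron cone in $\R^d$, and let $d/N\to\delta\in(1/2,1)$ and $k/d\to\rho$. For every distribution vanishing on hyperplanes through the origin, the cone is known to be $k$-neighborly with high probability if $\rho$ is below the strong threshold $\rho_S(\delta)$ of Donoho and Tanner. We replace $\rho_S$ by an explicit function that is strictly larger for every $\delta$, and we drop the assumption of evenness. As $\delta\to1$, the new function tends to the best possible value $1/2$, whereas $\rho_S$ tends to $0.227\dots$. For all even distributions we show that neighborliness is lost at $\rho=1/2-\Theta(\sqrt{1-\delta})$. Two examples, one with an exactly computed threshold, show that for no $\delta$ is there a neighborliness threshold common to all distributions.
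\end{abstract}

\section{Introduction}\label{sec1}

In 1956, Gale \cite{Gal56} suggested that a high-dimensional polytope with few vertices, if chosen at random, is likely to be neighborly. For random projections of regular simplices, this was made quantitative by Vershik and Sporyshev \cite{VS92} and by Donoho and Tanner \cite{DT05}. Two critical curves occur in such investigations. Below the weak threshold, most sets of $k$ points determine faces. Below the strong threshold, all of them do, with high probability. For cones generated by symmetric random vectors, the weak threshold is known exactly and does not depend on the distribution. The present paper is concerned with the strong one.

We call a probability measure $\phi$ on $\R^d$ {\em admissible} if it vanishes on all hyperplanes through the origin $o$, and {\em even} if it is invariant under $x\mapsto-x$. Let $X_1,\dots,X_N$ be independent with an admissible distribution $\phi$. The {\em Cover--Efron cone} $C_N$ is the positive hull $\pos\{X_1,\dots,X_N\}$, conditioned on not being $\R^d$. For even $\phi$, it goes back to \cite{CE67}. Its number $f_k(C_N)$ of $k$-dimensional faces is at most $\binom Nk$, and in the case of equality the cone is called {\em $k$-neighborly}.

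\vspace{2mm}

\noindent{\bf Convention.} The integers $1\le k<d<N$ and the admissible measure $\phi$ may depend on $d$. In all statements about the limit $d\to\infty$ we assume that
$$ \frac dN\to\delta\in\left(\tfrac12,1\right),\qquad \frac kd\to\rho\in[0,1).$$
We write
$$ p_d:=\bP\left(f_k(C_N)=\binom Nk\right).$$

For even $\phi$, Hug and Schneider \cite[Thm.~7]{HS22} proved that $\bE f_k(C_N)/\binom Nk$ tends to $1$ if $\rho$ is smaller than $\rho_W(\delta):=2-\delta^{-1}$, and to $0$ if it is larger. On a smaller range they strengthened this to a statement about $p_d$. Put $\sH(x):=-x\log x-(1-x)\log(1-x)$ and
$$ G(\delta,\rho):=\sH(\delta)+\delta\sH(\rho)-(1-\rho\delta)\log2.$$
The function $G(\delta,\cdot)$ is negative at $0$ and has exactly one zero $\rho_S(\delta)$ in $[0,1]$ (see \cite[Lemma~6]{HS22}). Their Theorem~8 contains the assertion
\begin{equation}\label{old}
\lim_{d\to\infty}p_d=1\qquad\mbox{if }\rho<\rho_S(\delta).
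\end{equation}

The curves $\rho_W$ and $\rho_S$ had been found by Donoho and Tanner \cite{DT10} for the unconditioned cones. Leroux \cite{Ler23} obtained the range (\ref{old}) for random polytopes, without any symmetry assumption. Finer asymptotics of the expected face numbers are given in \cite{GKT22} and \cite{HS21}. In particular, it is shown in \cite{HS21} that $\binom Nk-\bE f_k(C_N)\to\infty$ for $\rho_S(\delta)<\rho<\rho_W(\delta)$. Thus, counting the missing $k$-faces cannot improve (\ref{old}). For the Gaussian distribution, the problem is dual to that of minimizing the number of errors of a spherical perceptron, and special methods are available; see \cite{Sto13} and, for the free energy of that model, \cite{OAI26}. For general distributions, (\ref{old}) is the best result known to us.

Our first theorem improves it for every $\delta$. We set
$$ \sD(a,b):=a\log\frac ab+(1-a)\log\frac{1-a}{1-b}$$
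and define
$$ \rho_1(\delta):=\sup_{0<\gamma<2\delta-1}\ \frac{\sD\left(\delta,\frac{1+\gamma}2\right)}{\delta\log(1/\gamma)}.$$

\begin{theorem}\label{T1}
Let $\phi$ be admissible, but not necessarily even. Then
\begin{equation}\label{finite}
1-p_d\le\gamma^{-k}\exp\left(-N\,\sD\left(\frac dN,\frac{1+\gamma}2\right)\right)\qquad\mbox{for }0<\gamma<\frac{2d}N-1.
\end{equation}
If $\rho<\rho_1(\delta)$, then $p_d\to1$ exponentially fast. We have $\rho_1(\delta)>\rho_S(\delta)$ for all $\delta\in(1/2,1)$, and
$$ \lim_{\delta\downarrow1/2}\frac{\rho_1(\delta)}{\rho_S(\delta)}=2,\qquad \lim_{\delta\uparrow1}\rho_1(\delta)=\frac12.$$
\end{theorem}

The last limit is best possible, since by Radon's theorem no cone with $N>d$ generators is $k$-neighborly for $k>d/2$. In contrast, $\rho_S(\delta)\to0.227\dots$ as $\delta\uparrow1$. For even $\phi$ and $\rho_S(\delta)<\rho<\rho_1(\delta)$, the expected number of missing $k$-faces tends to infinity, although with high probability none is missing.

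Theorem \ref{T1} also improves \cite[Thm.~1]{Ler23}. Let $Y_1,\dots,Y_N$ be i.i.d.~points in $\R^d$ whose distribution vanishes on affine hyperplanes. Applying the theorem to the vectors $(Y_i,1)\in\R^{d+1}$, we see that their convex hull is $k$-neighborly with high probability if $\rho<\rho_1(\delta)$.

For even distributions and $\delta$ near $1$, we can determine the exact order of the distance from $1/2$. It is the same for all of them.

\begin{theorem}\label{T2}
There is an absolute constant $c>0$ such that, for all even admissible distributions,
$$ \lim_{d\to\infty}p_d=\left\{\begin{array}{ll}1&\mbox{if }\rho<\frac12-c\sqrt{1-\delta},\\[2mm]
0&\mbox{if }\rho>\min\left\{\frac12\rho_W(\delta),\ \frac12-\frac1{50}\sqrt{1-\delta}\right\}.\end{array}\right.$$
\end{theorem}

The expected face numbers do not depend on the even measure $\phi$, so one might hope for a single curve at which $p_d$ drops from $1$ to $0$. The next two theorems show that there is none. In both, $U$ is uniform in $[0,1]$, the signs $\varepsilon,\varepsilon_1,\dots,\varepsilon_d$ are uniform in $\{-1,1\}$, and all these variables are independent. The resulting distributions are even. They are admissible because a nonzero polynomial has finitely many zeros.

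\begin{theorem}\label{T3}
Let $\phi$ be the distribution of $(\varepsilon_1V,\varepsilon_2V^2,\dots,\varepsilon_dV^d)$, where $V=\exp(d^5U)$. Then
$$ \lim_{d\to\infty}p_d=0\qquad\mbox{if }\ \rho>\rho_2(\delta):=\frac12\left(1-\sqrt{\delta^{-1}-1}\right)^2.$$
\end{theorem}

For the symmetrized moment curve, the threshold can be computed exactly.

\begin{theorem}\label{T4}
Let $\phi$ be the distribution of $\varepsilon\cdot(1,U,\dots,U^{d-1})$, and put
$$ \rho_3(\delta):=\max_{q\in\N}\ \frac q2\left(1-\frac q{(q+1)\delta}\right).$$
Then
$$ \lim_{d\to\infty}p_d=\left\{\begin{array}{ll}1&\mbox{if }\rho<\rho_3(\delta),\\ 0&\mbox{if }\rho>\rho_3(\delta).\end{array}\right.$$
We have $\rho_3(\delta)=\frac14\rho_W(\delta)$ for $\delta\le5/6$, and $\rho_3(\delta)>\rho_2(\delta)$ for all $\delta\in(1/2,1)$.
\end{theorem}

To summarize, let $\underline\rho(\delta)$ be the supremum of all $\rho$ for which $p_d\to1$ holds for every sequence of even admissible measures. Let $\overline\rho(\delta)$ be the infimum of all $\rho$ for which $p_d\to0$ holds for every such sequence. Then
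$$ \rho_S<\rho_1\le\underline\rho\le\rho_2<\rho_3\le\overline\rho\le\tfrac12\rho_W\qquad\mbox{on }(1/2,1).$$
Some rounded values are as follows.
\begin{center}
\begin{tabular}{c|ccccc}
$\delta$&$\rho_S$&$\rho_1$&$\rho_2$&$\rho_3$&$\rho_W/2$\\ \hline
$0.6$&$0.005$&$0.007$&$0.017$&$0.083$&$0.167$\\
$0.8$&$0.052$&$0.075$&$0.125$&$0.188$&$0.375$\\
$0.9$&$0.105$&$0.157$&$0.222$&$0.259$&$0.444$\\
$\uparrow1$&$0.227$&$0.5$&$0.5$&$0.5$&$0.5$
\end{tabular}
\end{center}

We have not been able to determine $\underline\rho$ and $\overline\rho$ exactly. As $\delta\uparrow1$, both are $1/2-\Theta(\sqrt{1-\delta})$. For $\delta=1/2+h$ with $h\downarrow0$, the order of $\overline\rho$ is exactly $h$, while
$$ (4+o(1))\frac{h^2}{\log(1/h)}\le\underline\rho(\delta)\le(2+o(1))h^2.$$
Whether the logarithm is needed remains open.

Section \ref{sec2} translates neighborliness into a question about linear dependences and lists the results that we quote. The threshold functions are compared in Section \ref{sec3}. Theorem \ref{T1} is proved in Section \ref{sec4}, Theorem \ref{T2} in Section \ref{sec5}, and Theorems \ref{T3} and \ref{T4} in Section \ref{sec6}.

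\section{Preliminaries}\label{sec2}

Throughout, $[N]:=\{1,\dots,N\}$, $m:=N-d$ and $\mu:=1-\delta$, so that $m/N\to\mu$. By $\xi_n$ we denote a binomial random variable with parameters $n$ and $1/2$.

For independent vectors with an admissible distribution on $\R^d$,
\begin{equation}\label{WW}
\bP\left(o\in\conv\{X_1,\dots,X_n\}\right)\le\bP(\xi_{n-1}\ge d).
\end{equation}
For even distributions, this holds with equality, by Wendel's theorem \cite{Wen62}. For absolutely continuous ones, it is due to Wagner and Welzl \cite[Cor.~3.7]{WW01}. The general case follows by approximation. Indeed, admissibility implies that the event in (\ref{WW}) agrees almost surely with the event that $o$ is an interior point of the convex hull. The latter is an open condition, so we may convolve with Gaussian measures tending to the point mass at $o$ and apply the portmanteau theorem.

Let $x=(x_1,\dots,x_N)$ be in general position, that is, any $d$ of these vectors are linearly independent. This holds almost surely for $X=(X_1,\dots,X_N)$. The space
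$$ L(x):=\Big\{\lambda\in\R^N:\ \sum_{i=1}^N\lambda_ix_i=o\Big\}$$
has dimension $m$, and each of its nonzero elements has at least $d+1$ nonzero coordinates. Equivalently, any $m$ coordinate functionals are linearly independent on $L(x)$.

We call $A\subseteq[N]$ {\em critical} if some nonzero $\lambda\in L(x)$ satisfies $\lambda_i\ge0$ for all $i\notin A$. Supersets of critical sets are critical. The smallest size of a critical set is
$$ \kappa(x):=\min_{\lambda\in L(x)\setminus\{o\}}\#\{i:\lambda_i<0\}.$$
Let $T(x)\subseteq\{-1,1\}^N$ be the set of sign vectors of those $\lambda\in L(x)$ which have no zero coordinate. For $\sigma\in\{-1,1\}^N$, put $\sigma x:=(\sigma_1x_1,\dots,\sigma_Nx_N)$ and
$$ M_x(\sigma):=\max_{t\in T(x)}\langle\sigma,t\rangle.$$
The following lemma is a form of Gale duality; compare \cite{HKM23} for oriented matroids.

\begin{lemma}\label{L1}
Let $x$ be in general position.

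\noindent{\rm(a)} We have $f_k(\pos\{x_1,\dots,x_N\})=\binom Nk$ if and only if $\kappa(x)>k$.

\noindent{\rm(b)} The number $\kappa(\sigma x)$ is the Hamming distance of $\sigma$ from $T(x)$. Thus $M_x(\sigma)=N-2\kappa(\sigma x)$. Moreover, with $\sgn0:=0$,
\begin{equation}\label{sgn}
M_x(\sigma)\ge\sum_{i=1}^N\sigma_i\sgn\lambda_i\qquad\mbox{for all }\lambda\in L(x).
\end{equation}
\end{lemma}

\begin{proof}
(a) A face is the positive hull of the generators it contains. By general position, the $k$-faces therefore correspond to the $k$-element sets $A$ for which some $u\in\R^d$ satisfies $\langle u,x_i\rangle=0$ for $i\in A$ and $\langle u,x_i\rangle>0$ for $i\notin A$. By Motzkin's transposition theorem, there is no such $u$ if and only if some $\lambda\in L(x)$ is nonnegative and not identically zero outside $A$. A nonzero $\lambda\in L(x)$ cannot vanish identically outside $A$, so this just says that $A$ is critical.

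(b) The number $\kappa(\sigma x)$ is the minimum of $\#\{i:\sigma_i\lambda_i<0\}$ over the nonzero $\lambda\in L(x)$. Such a $\lambda$ has at most $m-1$ zero coordinates. A small perturbation within $L(x)$ can give them the signs prescribed by $\sigma$ without changing the other signs. This proves the first assertion, and (\ref{sgn}) for $\lambda\not=o$. For $\lambda=o$, we use that $T(x)=-T(x)$.
\end{proof}

By Lemma \ref{L1}(a),
$$ p_d=\frac{\bP(\kappa(X)>k)}{\bP(\pos\{X_1,\dots,X_N\}\not=\R^d)}.$$
The denominator tends to $1$, by (\ref{WW}) and $\delta>1/2$. Hence
\begin{equation}\label{reduce}
p_d\ge\bP(\kappa(X)>k)\qquad\mbox{and}\qquad p_d-\bP(\kappa(X)>k)\to0.
\end{equation}

We shall use four further known results.

\vspace{2mm}

\noindent{\bf(A)} (Harper \cite{Har66}.) If $T\subseteq\{-1,1\}^N$ has at least $\sum_{i\le r}\binom Ni$ elements, where $r\ge0$, then at least $\sum_{i\le r+k}\binom Ni$ sign vectors have Hamming distance at most $k$ from $T$.

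\vspace{2mm}

\noindent{\bf(B)} (Dudley's bound for Vapnik--Chervonenkis classes; see the proof of \cite[Thm.~8.3.23]{Ver18}.) There is an absolute constant $c_0$ with the following property. Let $m\ge1$, and suppose that the restriction of a nonempty set $T\subseteq\{-1,1\}^N$ to any $m+1$ coordinates omits some sign pattern. Then $\bE\max_{t\in T}\langle\sigma,t\rangle\le c_0\sqrt{mN}$ for uniformly distributed $\sigma$.

\vspace{2mm}

\noindent{\bf(C)} (Forster \cite[Thm.~4.1]{For02}.) Let $N\ge m$, and let any $m$ of $v_1,\dots,v_N\in\R^m$ be linearly independent. Then there is an invertible linear map $B$ such that the unit vectors $u_i=Bv_i/\|Bv_i\|$ satisfy $\sum_i\langle u_i,y\rangle^2=(N/m)\|y\|^2$ for all $y\in\R^m$.

\vspace{2mm}

\noindent{\bf(D)} (Sepp\"al\"ainen \cite{Sep98}.) Let $w(i,a)$, $i\ge1$, $a\ge0$, be independent and uniform in $\{0,1\}$. Define passage times by $F(0,a):=0$ and
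\begin{equation}\label{fpp}
F(i,a):=\min\{F(i-1,a)+w(i,a),\ F(i,a-1)\},
\end{equation}
where the second entry is omitted if $a=0$. Then, for $\alpha>\beta>0$,
$$ \frac1nF(\lfloor\alpha n\rfloor,\lfloor\beta n\rfloor)\to\frac12\left(\sqrt\alpha-\sqrt\beta\right)^2\qquad\mbox{in probability}.$$

\section{Auxiliary results on the threshold functions}\label{sec3}

\begin{lemma}\label{L2}
We have $\rho_S<\rho_1\le1/2$ on $(1/2,1)$, and $\rho_1(\delta)\to1/2$ as $\delta\uparrow1$. For $\delta=1/2+h$ and $h\downarrow0$,
$$ \rho_S(\delta)\sim\frac{2h^2}{\log(1/h)},\qquad\rho_1(\delta)\sim\frac{4h^2}{\log(1/h)},\qquad\rho_2(\delta)\sim2h^2.$$
\end{lemma}

\begin{proof}
Fix $\delta$, let $0<r\le r_0:=1-1/(2\delta)$, and put $\gamma:=r/(1-r)$. Then $\gamma\le2\delta-1$, with equality only for $r=r_0$. We have
$$ \sD\left(\delta,\tfrac{1+\gamma}2\right)=\log2-\sH(\delta)-\delta\log(1+\gamma)-(1-\delta)\log(1-\gamma)$$
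and $\log(1+\gamma)-r\log\gamma=\sH(r)$. Therefore
\begin{align}
\sD\left(\delta,\tfrac{1+\gamma}2\right)-\delta r\log(1/\gamma)&=-G(\delta,r)+\delta r\log2-(1-\delta)\log(1-\gamma)\nonumber\\
&>-G(\delta,r).\label{compare}
\end{align}
For $r=r_0$ the left side is negative, since $\sD(\delta,\delta)=0$. Hence $G(\delta,r_0)>0$, which gives $\rho_S(\delta)<r_0$. We may thus take $r=\rho_S(\delta)$ in (\ref{compare}) and obtain $\rho_1(\delta)>\rho_S(\delta)$.

For $0<\gamma<2\delta-1$ we have
$$ \sD\left(\delta,\tfrac{1+\gamma}2\right)\le\delta\log\frac2{1+\gamma}\le\frac\delta2\log\frac1\gamma,$$
so that $\rho_1\le1/2$. On the other hand, for each fixed $\gamma\in(0,1)$,
$$ \liminf_{\delta\uparrow1}\rho_1(\delta)\ge\frac{\log(2/(1+\gamma))}{\log(1/\gamma)},$$
and the right side tends to $1/2$ as $\gamma\uparrow1$.

Now let $\delta=1/2+h$, and write $\gamma=2hy$ with $0<y<1$. By Taylor's formula, $\sD(\delta,(1+\gamma)/2)\sim2h^2(1-y)^2$, uniformly in $y$. Further, $\log(1/\gamma)\ge\log(1/(2h))$, and $\log(1/\gamma)\sim\log(1/h)$ for fixed $y$. Since $y$ can be arbitrarily small, the relation for $\rho_1$ follows. The equation for $\rho_S$ reads
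$$ \delta\left(\sH(\rho_S)+\rho_S\log2\right)=\log2-\sH(\delta)\sim2h^2.$$
It gives $\rho_S\log(1/\rho_S)\sim4h^2$ and thus the relation for $\rho_S$. Finally, $2\delta\rho_2(\delta)=1-\sqrt{1-4h^2}$.
\end{proof}

For $0<z\le1/2$ and $q\in\N$, we put
$$ \psi(z):=\min_{q\in\N}\left(qz+\frac1{q+1}\right),\qquad z_q:=\frac1{q(q+1)}.$$
Then
\begin{equation}\label{rho23}
2\delta\rho_2(\delta)=1-2\sqrt{\mu(1-\mu)},\qquad2\delta\rho_3(\delta)=1-\psi(\mu).
\end{equation}

\begin{lemma}\label{L3}
The function $\psi$ is the piecewise linear interpolation of the values $\psi(z_q)=2/(q+1)$. We have $\rho_3=\rho_W/4$ on $(1/2,5/6]$ and $\rho_2<\rho_3$ on $(1/2,1)$.
\end{lemma}

\begin{proof}
Passing from $q$ to $q+1$ changes $qz+1/(q+1)$ by $z-z_{q+1}$. Hence the minimum is attained at $q$ if $z_{q+1}\le z\le z_q$. This gives the first assertion, and the case $q=1$ gives the second. Next,
$$ 2\sqrt{z_q(1-z_q)}=\frac2{q+1}\cdot\frac{\sqrt{q^2+q-1}}q\ge\psi(z_q),$$
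with equality only for $q=1$. Since $\sqrt{z(1-z)}$ is concave, $2\sqrt{z(1-z)}>\psi(z)$ for $0<z<1/2$. Now apply (\ref{rho23}).
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec4}

The proof of (\ref{old}) counts critical sets of size $k$. We use instead that one small critical set forces many larger ones, and we test a random set of larger size. This is the same kind of double counting as in the sampling method of Clarkson and Shor \cite{CS89}.

First let $A\subseteq[N]$ be fixed, with $|A|=j$. We claim that
\begin{equation}\label{fixed}
\bP(A\mbox{ is critical for }X)\le\bP(j+\xi_{N-j}\ge d).
\end{equation}
This is trivial for $j\ge d$. Let $j<d$, condition on $(X_i)_{i\in A}$, and let $\Pi$ be the orthogonal projection to the orthogonal complement of these vectors. Almost surely this complement has dimension $d-j$, and the image of $\phi$ under $\Pi$ is admissible in it. If $A$ is critical, then $\sum_{i\notin A}\lambda_i\Pi X_i=o$ with nonnegative coefficients, not all zero. By (\ref{WW}), this has conditional probability at most $\bP(\xi_{N-j-1}\ge d-j)$, and (\ref{fixed}) follows.

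Now let $\mathcal A$ be a random subset of $[N]$, independent of $X$, which contains each index independently with probability $\gamma$. Adding each remaining index independently with probability $1/2$ produces a set whose size $\eta$ is binomial with parameters $N$ and $(1+\gamma)/2$. Hence (\ref{fixed}) gives
$$ \bP(\mathcal A\mbox{ is critical for }X)\le\bP(\eta\ge d).$$
On the other hand, suppose that $\kappa(X)\le k$, and fix a critical set with at most $k$ elements. Given $X$, it is contained in $\mathcal A$ with probability at least $\gamma^k$, and then $\mathcal A$ is critical. Therefore
$$ \gamma^k\,\bP(\kappa(X)\le k)\le\bP(\eta\ge d)\le\exp\left(-N\,\sD\left(\frac dN,\frac{1+\gamma}2\right)\right).$$
The last step is Chernoff's inequality, which applies since $(1+\gamma)/2<d/N$. Together with (\ref{reduce}), this proves (\ref{finite}).

If $\rho<\rho_1(\delta)$, we can fix $\gamma\in(0,2\delta-1)$ with
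$$ \delta\rho\log(1/\gamma)-\sD\left(\delta,\tfrac{1+\gamma}2\right)<0.$$
For large $d$, this $\gamma$ is allowed in (\ref{finite}). The logarithm of the right side of (\ref{finite}), divided by $N$, converges to the negative number just displayed. The remaining assertions are contained in Lemma \ref{L2}. \hfill$\Box$

\section{Proof of Theorem \ref{T2}}\label{sec5}

Let $\sigma$ be uniform in $\{-1,1\}^N$ and independent of $X$. Since $\phi$ is even, $\sigma X$ has the same distribution as $X$. By (\ref{reduce}), it is therefore enough to estimate $\bP(\kappa(\sigma x)>k)$ uniformly over all $x$ in general position.

\begin{lemma}\label{L4}
For all $N>d$ and all $x$ in general position,
$$ \frac3{32}\sqrt{mN}\le\bE M_x(\sigma)\le c_0\sqrt{mN}.$$
\end{lemma}

\begin{proof}
Let $I\subseteq[N]$ have $m+1$ elements. Since $\dim L(x)=m$, a nontrivial relation $\sum_{i\in I}a_i\lambda_i=0$ holds on $L(x)$. No $t\in T(x)$ can satisfy $t_i=\sgn a_i$ for all $i$ with $a_i\not=0$. Hence (B) gives the upper bound.

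For the lower bound, we apply a randomized form of Hebb's rule for perceptrons, in Forster's position. We identify $L(x)$ with $\R^m$ and apply (C) to the coordinate functionals. This yields unit vectors $u_1,\dots,u_N\in\R^m$ with $\sum_j\langle u_i,u_j\rangle^2=N/m$ for all $i$, and such that for each $y\in\R^m$ the vector $(\sgn\langle u_i,y\rangle)_{i\in[N]}$ is the sign vector of an element of $L(x)$. Let $\sigma'$ be an independent copy of $\sigma$, and choose
$$ y:=\sum_{j=1}^N(\sigma_j-\sigma_j')u_j.$$
Fix $i$. Then $\langle u_i,y\rangle=\sigma_i-\sigma_i'+Z-Z'$, where $Z:=\sum_{j\not=i}\sigma_j\langle u_i,u_j\rangle$ and $Z'$ is formed in the same way with $\sigma'$. Averaging over $\sigma_i$ and $\sigma_i'$, we get
\begin{align*}
\bE\left[\sigma_i\sgn\langle u_i,y\rangle\right]&=\frac14\,\bE\left[\sgn(Z-Z'+2)-\sgn(Z-Z'-2)\right]\\
&\ge\frac12\,\bP(|Z-Z'|<2).
\end{align*}
Put $s:=\sqrt{N/m}\ge1$. Since $\bE Z^2\le s^2$, we have $\bP(|Z|<2s)\ge3/4$. The interval $(-2s,2s)$ is covered by $\lceil2s\rceil\le3s$ disjoint half-open intervals $J$ of length $2$. By the Cauchy--Schwarz inequality,
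$$ \bP(|Z-Z'|<2)\ge\sum_J\bP(Z\in J)^2\ge\frac{(3/4)^2}{3s}=\frac3{16s}.$$
Summing over $i$ and using (\ref{sgn}), we obtain $\bE M_x(\sigma)\ge3N/(32s)$.
\end{proof}

Changing one coordinate of $\sigma$ changes $M_x(\sigma)$ by at most $2$. The bounded differences inequality \cite{McD89} gives
\begin{equation}\label{conc}
\bP\left(|M_x(\sigma)-\bE M_x(\sigma)|\ge aN\right)\le2e^{-a^2N/2}\qquad\mbox{for }a>0.
\end{equation}
By Lemma \ref{L1}(b), the inequality $\kappa(\sigma x)>k$ is equivalent to $M_x(\sigma)<N-2k$. Since $(N-2k)/N\to1-2\delta\rho$, Lemma \ref{L4} and (\ref{conc}) show that
\begin{align}
p_d\to1\qquad&\mbox{if }2\delta\rho<1-c_0\sqrt\mu,\label{low}\\
p_d\to0\qquad&\mbox{if }2\delta\rho>1-\tfrac3{32}\sqrt\mu.\label{up1}
\end{align}
As $\delta<1$, relation (\ref{low}) proves the first part of the theorem, with $c=c_0/2$.

The elements of $T(x)$ correspond to the cells determined by $N$ hyperplanes through the origin in general position in an $m$-dimensional space. By Schl\"afli's formula,
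$$ |T(x)|=2\sum_{i=0}^{m-1}\binom{N-1}i\ge\sum_{i=0}^{m-1}\binom Ni.$$
From (A) and Lemma \ref{L1}(b) we obtain $\bP(\kappa(\sigma x)\le k)\ge\bP(\xi_N\le m-1+k)$. By the law of large numbers,
\begin{equation}\label{up2}
p_d\to0\qquad\mbox{if }2\delta\rho>1-2\mu,
\end{equation}
and this condition is equivalent to $\rho>\frac12\rho_W(\delta)$.

Finally, let $\rho>\frac12-\frac1{50}\sqrt\mu$. Then
$$ 2\delta\rho>1-\mu-\tfrac3{64}\sqrt\mu=\tfrac12(1-2\mu)+\tfrac12\left(1-\tfrac3{32}\sqrt\mu\right),$$
so that (\ref{up1}) or (\ref{up2}) applies. \hfill$\Box$

\section{Proofs of Theorems \ref{T3} and \ref{T4}}\label{sec6}

With high probability, the vectors in Theorem \ref{T3} realize a Lawrence oriented matroid with a random sign matrix. Such matroids, and the description of their circuits by paths through the matrix, were applied to McMullen's problem on projective transformations by Ram\'irez Alfons\'in \cite{Ram01} and by Garc\'ia-Col\'in and Larman \cite{GL15}. Here we choose the path by first-passage percolation.

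\vspace{2mm}

\noindent{\em Proof of Theorem} \ref{T3}.

We number the vectors from $0$ to $N-1$ in such a way that their parameters satisfy $U_0<\dots<U_{N-1}$. The $i$th coordinate of $X_j$ is then $\varepsilon_{i,j}\exp(id^5U_j)$, and the signs $\varepsilon_{i,j}$ are still independent and uniform. With probability at least $1-N^2d^{-3}$, any two of the $U_j$ differ by at least $d^{-3}$. Call this event $\Omega$.

Suppose that $\Omega$ occurs, and let $j_1<\dots<j_d$. Removing an adjacent inversion from a permutation $\pi$ increases $\sum_iiU_{j_{\pi(i)}}$ by at least $d^{-3}$. Hence, in the expansion of $\det(X_{j_1},\dots,X_{j_d})$, each term other than the diagonal one has absolute value at most $e^{-d^2}$ times that of the diagonal term. Since $d!\,e^{-d^2}<1$,
$$ \sgn\det(X_{j_1},\dots,X_{j_d})=\prod_{i=1}^d\varepsilon_{i,j_i}.$$
Now let $j_0<\dots<j_d$. By Cramer's rule, $X_{j_0},\dots,X_{j_d}$ have a linear dependence in which the coefficient of $X_{j_i}$ has the sign
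$$ (-1)^i\prod_{l=1}^i\varepsilon_{l,j_{l-1}}\prod_{l=i+1}^d\varepsilon_{l,j_l}.$$
After multiplying the dependence by $\pm1$, these signs $s_0,\dots,s_d$ satisfy
\begin{equation}\label{signs}
s_0=1,\qquad s_i=-s_{i-1}\,\varepsilon_{i,j_{i-1}}\,\varepsilon_{i,j_i}.
\end{equation}
For any increasing sequence $(j_0,\dots,j_i)$ with $i\le d$, we define $s_0,\dots,s_i$ by (\ref{signs}) and call the number of negative ones its {\em cost}. On $\Omega$, the cost of any sequence $(j_0,\dots,j_d)$ is an upper bound for $\kappa(X)$.

For $0\le i\le d$ and $0\le a\le m-1$, we construct from the signs alone a sequence $\Gamma(i,a)=(j_0,\dots,j_i)$ with $j_i\le i+a$. Put $\Gamma(0,a):=(0)$. For $i\ge1$, append the index $i+a$ to $\Gamma(i-1,a)$, and let $w(i,a)\in\{0,1\}$ be the resulting increase of the cost. We take this extended sequence as $\Gamma(i,a)$, unless $a\ge1$ and $\Gamma(i,a-1)$ has smaller cost, in which case we take the latter. The costs $F(i,a)$ of these sequences satisfy (\ref{fpp}).

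By induction, $\Gamma(i,a)$ depends only on the columns $0,\dots,i+a$ of the sign matrix $(\varepsilon_{i,j})$. By (\ref{signs}), we have $w(i,a)=1$ if and only if $\varepsilon_{i,i+a}$ is equal to a certain sign determined by the columns $0,\dots,i+a-1$. Different pairs $(i,a)$ with the same sum $j$ use different entries of column $j$. Thus, given the preceding columns, the variables $w(i,a)$ with $i+a=j$ are independent and uniform in $\{0,1\}$. It follows that all $w(i,a)$ are independent and uniform.

The passage time $F(i,a)$ is nondecreasing in $i$ and nonincreasing in $a$. Hence (D) and the continuity of its limit give
$$ \frac{F(d,m-1)}d\to\frac{(\sqrt\delta-\sqrt\mu)^2}{2\delta}=\rho_2(\delta)\qquad\mbox{in probability}.$$
Since $\kappa(X)\le F(d,m-1)$ on $\Omega$ and $\bP(\Omega)\to1$, the assertion follows from (\ref{reduce}). \hfill$\Box$

\vspace{3mm}

The moment curve leads to the problem of approximating a random sign sequence by one with few sign changes. The reflected walk used below is a discrete version of a construction familiar from the theory of truncated variation; see \cite{LM13}.

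\begin{lemma}\label{L5}
Let $\sigma_1,\sigma_2,\dots$ be independent uniform signs. Let $M(N,r)$ be the maximum of $\sum_{j=1}^N\sigma_jt_j$ over all $t\in\{-1,1\}^N$ with at most $r$ sign changes. If $N\to\infty$ and $r/N\to z\in(0,1/2)$, then $M(N,r)/N\to\psi(z)$ in probability.
\end{lemma}

\begin{proof}
Fix $q\in\N$. Define a walk on $\{0,\dots,q\}$ by $W_0:=0$ and
$$ W_j:=\left\{\begin{array}{ll}W_{j-1}+\sigma_j&\mbox{if this number lies in }\{0,\dots,q\},\\ W_{j-1}&\mbox{otherwise.}\end{array}\right.$$
Put $b_j:=\sigma_j-(W_j-W_{j-1})$. Thus $b_j=1$ if step $j$ is blocked at $q$, $b_j=-1$ if it is blocked at $0$, and $b_j=0$ otherwise. The transition matrix is symmetric and irreducible, so the stationary distribution is uniform. Hence
\begin{equation}\label{blocked}
\frac1N\sum_{j=1}^N|b_j|\to\frac1{q+1}\qquad\mbox{almost surely}.
\end{equation}
For every $t$ we have
\begin{equation}\label{split}
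\sum_{j=1}^N\sigma_jt_j=\sum_{j=1}^Nt_j(W_j-W_{j-1})+\sum_{j=1}^Nt_jb_j.
\end{equation}
An interval on which $t$ is constant contributes at most $q$ to the first sum on the right. Therefore $M(N,r)\le q(r+1)+\sum_{j\le N}|b_j|$. Choosing the best $q$, we obtain $M(N,r)/N\le\psi(z)+o(1)$ almost surely.

For the reverse inequality, let $\tau_0:=0$, and let $\tau_{l+1}$ be the first time after $\tau_l$ at which the walk reaches the endpoint opposite to $W_{\tau_l}$. The mean time $e_i$ needed to go from $i$ to $i+1$ satisfies $e_0=2$ and $e_i=2+e_{i-1}$. Thus the differences $\tau_{l+1}-\tau_l$ are i.i.d.~with mean $\sum_{i<q}2(i+1)=1/z_q$.

Let $\theta_l$ be the last time before $\tau_{l+1}$ at which the walk is at $W_{\tau_l}$. Put $t_j:=-1$ for $j\le\theta_0$. For $l\ge1$ and $\theta_{l-1}<j\le\theta_l$, put $t_j:=1$ if $W_{\tau_l}=q$, and $t_j:=-1$ if $W_{\tau_l}=0$. During this time interval, the walk passes from one endpoint to the other and never revisits the first. Hence the interval contributes exactly $q$ to the first sum on the right of (\ref{split}), and $t_jb_j=|b_j|$ for all $j$. An incomplete last interval contributes a nonnegative amount. By the law of large numbers and (\ref{blocked}), almost surely $(t_1,\dots,t_N)$ has $(z_q+o(1))N$ sign changes and
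$$ \frac1N\sum_{j=1}^N\sigma_jt_j\to qz_q+\frac1{q+1}=\psi(z_q).$$

Now let $0<z'<z$, and write $z'=\alpha z_q+(1-\alpha)z_{q+1}$ with suitable $q$ and $\alpha\in[0,1]$. We use the construction with parameter $q$ on the first $\lfloor\alpha N\rfloor$ signs and, starting afresh, with parameter $q+1$ on the others. With probability tending to $1$, the concatenated sequence has at most $r$ sign changes. By Lemma \ref{L3}, its scalar product with $(\sigma_1,\dots,\sigma_N)$, divided by $N$, tends to $\psi(z')$ in probability. It remains to let $z'\uparrow z$.
\end{proof}

\noindent{\em Proof of Theorem} \ref{T4}.

We number the vectors so that $U_1<\dots<U_N$ and put
$$ x_j:=(-1)^{N-j}(1,U_j,\dots,U_j^{d-1}).$$
Then $X=\sigma x$, where $\sigma$ is uniform in $\{-1,1\}^N$ and independent of $x$. By Lagrange interpolation, every polynomial $P$ of degree at most $N-2$ satisfies
$$ \sum_{j=1}^N\frac{(-1)^{N-j}P(U_j)}{\prod_{l\not=j}|U_j-U_l|}=0.$$
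It follows that $L(x)$ contains the vectors with coordinates
$$ \lambda_j=\frac{Q(U_j)}{\prod_{l\not=j}|U_j-U_l|},$$
where $Q$ is a polynomial of degree at most $m-1$. Since $\dim L(x)=m$, it contains no others. Consequently, $T(x)$ is the set of sign vectors with at most $m-1$ sign changes. Lemmas \ref{L1}(b) and \ref{L5}, together with (\ref{rho23}), yield
$$ \frac{\kappa(X)}d=\frac{N-M(N,m-1)}{2d}\to\frac{1-\psi(\mu)}{2\delta}=\rho_3(\delta)\qquad\mbox{in probability}.$$
The theorem now follows from (\ref{reduce}) and Lemma \ref{L3}. \hfill$\Box$

\end{document}
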